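# Autoparatopisms of Latin squares of order at most 17, without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mendis and Wanless determined which paratopisms preserve some Latin square of order $n\le17$. Their existence proof is a computer search for several hundred squares. We replace their tables by two short recursive criteria and prove both by hand. The only results used without proof are König's edge-colouring theorem and the existence of 1-factorizations of $K_{2k}$.

## 1. Introduction

Regard a Latin square of order $n$ as a decomposition of $K_{n,n,n}$ into triangles. The three *sides* consist of the rows, the columns and the symbols. A *paratopism* is a permutation $\sigma$ of the $3n$ points that permutes the sides. It is *realizable* if it preserves some Latin square.

Up to relabelling, a paratopism that moves some side is determined by its *type*:

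- If $\sigma$ swaps rows and columns, its type is a pair $(\beta,\gamma)$ of partitions of $n$. Here $\beta$ lists the halves of its cycle lengths on rows and columns, and $\gamma$ lists its cycle lengths on symbols.
- If $\sigma$ rotates the sides, its type is the partition $\gamma$ of $n$ listing the thirds of its cycle lengths.

These are the paratopisms $(\varepsilon,\beta,\gamma;(12))$ and $(\varepsilon,\varepsilon,\gamma;(123))$ of [1].

**Previous work.** Realizable paratopisms preserving each side were classified by Falcón [3] for $n\le11$, and by Stones, Vojtěchovský and Wanless [2] for $n\le17$. Like [1], we do not revisit that case. Bryant, Buchanan and Wanless [4] treated quasigroups with a cyclic automorphism and additional symmetries. The main result of Mendis and Wanless [1] classifies both types above for $n\le17$. They apply about a dozen necessary conditions by computer, and construct most of the surviving cases by backtracking. I know of no other proof.

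**Notation.** A partition is a *chain* if each part divides every larger part. Write a partition of $n$ as $d^r\cdot\lambda'$, where $d$ is its largest part and has multiplicity $r$. Put
$$m=dr,\qquad h=n-m.$$

For a pair $(\beta,\gamma)$ with $\beta=d^r\cdot\beta'$, call a part $c$ of $\gamma$ *inner* if $h=0$ or $c$ divides twice the largest part of $\beta'$. Otherwise call it *outer*. Its *weight* is $cr$ if it is inner and $c(m-h)/d$ if it is outer. Let $\gamma'$ consist of the inner parts, let $f$ be the number of parts 1 in $\gamma$, and let $\epsilon\in\{0,1\}$ be the parity of $d$.

**Theorem A.** *For $n\le17$, the type $(\beta,\gamma)$ is realizable if and only if $\beta$ is a chain and the following hold.*

- **(A1)** *If $h=0$, every part of $\gamma$ divides $2d$, and some part has the parity of $d$. If $h>0$, then $h\le m$, the pair $(\beta',\gamma')$ is a realizable type of order $h$, and $\operatorname{lcm}(c,2e)=2d$ for all outer parts $c$ and all parts $e$ of $\beta'$.*
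- **(A2)** *$f\le m-d+\epsilon$.*
- **(A3)** *At most $\epsilon r$ parts of $\gamma$ have odd weight.*

**Theorem B.** *For $n\le17$, the type $\gamma=d^r\cdot\gamma'$ is realizable if and only if it is $6\cdot3\cdot2^2\cdot1^3$, or it is a chain other than $5\cdot1$, $11\cdot1$, $5^2$ satisfying the following.*

- **(B1)** *$h\le m$, and $\gamma'$ is empty or realizable.*
- **(B2)** *If $r=1$, then $d-h\not\equiv2\pmod3$. If $3\mid d$, then $3\mid rh$, and $3\mid r$ when $h=0$.*
- **(B3)** *If $d$ is even and $r$ is odd, then $d/e$ is even for some part $e$ of $\gamma'$.*

**What is new.** The necessary conditions condense ideas from [1]. The contribution here is a self-contained proof, including existence, that needs no search and no stored squares.

Unwinding the criteria gives Tables 1–3 of [1], together with fifteen pairs absent from Table 2 of its arXiv version:

| $n$ | Additional pairs $(\beta;\gamma)$ |
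|---|---|
| 15 | (3³·1⁶; 6·3·2²·1²), (4²·2²·1³; 8·4·2·1) |
| 16 | (4²·2²·1⁴; 8·4·2·1²), (6²·3·1; 12·3·1), (9·1⁷; 9·2³·1), (9·3²·1; 9·6·1), (11·1⁵; 11·2²·1), (13·1³; 13·2·1), (15·1; 15·1) |
| 17 | (2⁸·1; 4⁴·1), (3³·1⁸; 6·3·2³·1²), (4⁴·1; 8²·1), (5³·1²; 10·5·1²), (6²·2²·1; 12·4·1), (8²·1; 16·1) |

These are exactly the $\beta$ of those orders that admit only one $\gamma$, so the omission is presumably typographical. Indeed, (15·1; 15·1) and (8²·1; 16·1) follow from [1, Corollary 4.11].

Sections 3 and 4 treat chains, and Section 5 treats the other partitions.

## 2. Three tools

**(F)** Two points of a triangle determine it, so a power of $\sigma$ fixing two of them fixes the third. Hence the three cycle lengths on a triangle have equal pairwise least common multiples. Also, if a power of $\sigma$ fixes a row and a column, its fixed points form a $\sigma$-invariant subsquare. A proper subsquare has order at most $n/2$. These standard observations also underlie [1, 2].

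**(K)** (König) A $k$-regular bipartite multigraph splits into $k$ perfect matchings.

**(E)** (See [5].) If a graph with $k\ell$ edges splits into $k$ matchings, then it splits into $k$ matchings of size $\ell$. Indeed, if two sizes differ by at least 2, some path component of the union of those two matchings has an extra edge from the larger one. Exchange edges along that path, and repeat.

## 3. Theorem A for chains

### 3.1 Starters and necessity

View the square as a proper colouring of the row–column edges by symbols. Identify the $r$ longest row–column cycles with *rings* $\mathbb Z_{2d}\times\{a\}$, $a\in[r]$, on which $\sigma$ adds 1 and the rows are even. They span a graph $\Gamma=K_{m,m}$. Each part $e$ of $\beta'$ similarly gives a *hole ring* $\mathbb Z_{2e}$.

The graph $\Gamma$ has $d$ orbits of *links* between any two rings. Within each ring it has $\epsilon$ orbits of *diameters* $\{x,x+d\}$, and $\lfloor d/2\rfloor$ orbits of other edges, called *loops*. Diameter orbits have length $d$, and all others have length $2d$.

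For $c\mid2d$, call the elements of $\mathbb Z_c\times[r]$ *slots*. A *$c$-starter* is a set of edges from distinct orbits whose ends reduce to distinct slots. As an exception, a diameter is allowed precisely when $c\mid d$, and then occupies one slot. The *weight* of a starter is the number of occupied slots. A starter is *full* if no slot is free.

The translates of a $c$-starter by multiples of $c$ form a matching $M$, and $M,\sigma M,\dots,\sigma^{c-1}M$ partition the orbits used. Conversely, the edges of $\Gamma$ coloured by one symbol of a $c$-cycle form a matching, and representatives of its $\sigma^c$-orbits form a $c$-starter.

Suppose a square exists and $h>0$. By (F), the hole rings and the inner symbols form a subsquare, the *hole*. Each outer symbol occurs in each hole row, in a column of $\Gamma$. So (F) gives (A1).

Suppose instead that $h=0$. Every part divides $2d$ by (F). If $d$ is odd, a diameter needs an odd part. If $d$ is even and the parts have odd least common multiple $c$, then $\{0,c\}$ and its image $\{c,2c\}$ are distinct adjacent edges of the same colour, which is impossible. So (A1) holds again.

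Inner symbols occur $m$ times in $\Gamma$, and outer symbols occur $m-h$ times. The square therefore gives a *filling*: one $c$-starter for each part $c$ of $\gamma$, having the weight of that part, with every orbit of $\Gamma$ used exactly once.

Each full 1-starter needs a link or diameter at ring 1, which gives (A2). Each starter of odd weight needs a diameter, which gives (A3).

### 3.2 Borders

Now assume (A1)–(A3). We must construct a filling and, if $h>0$, colour the edges between the hole and $\Gamma$. The hole itself is supplied by (A1).

For an outer part $c$ and a hole ring $\mathbb Z_{2e}$, put $g=\gcd(c,2e)=ce/d$. A *border* assigns to each such pair $g$ row–column edges, joining vertices $y$ of the hole ring, distinct modulo $g$, to vertices $(x,a)$ of $\Gamma$. We require that:

1. for each outer part, the ends $(x,a)$ occupy its $ch/d$ free slots once each;
2. for each hole ring, the pairs $(x-y\bmod 2e,\ a)$ are distinct.

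By condition 2, the $er$ edges at a hole ring represent its $er$ orbits of edges to $\Gamma$. By condition 1, adding the border edges to an outer starter and translating by multiples of $c$ gives a perfect matching of $K_{n,n}$. So a filling and a border give the required square.

The next argument is in the spirit of Ryser's embedding theorem [6].

**Lemma 1.** *If every $g$ is at most 2, every filling has a border.*

*Proof.* The parity of $c$ determines $g$, so all hole rings have the same $e=gd/c$. Say there are $k$ of them. An odd outer part has $k$ free slots. An even one has $k$ free row slots and $k$ free column slots. Call each of these sets of $k$ slots a *bundle*.

Counted over all starters, each ring of $\Gamma$ has $n$ slots, of which $m$ are occupied. Divide its $h=ek$ free slots into $e$ *groups* of size $k$. The free slots are now the edges of a $k$-regular bipartite multigraph between bundles and groups. Split it by (K), and give one perfect matching to each hole ring.

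A hole ring thus receives one slot from each bundle and $e$ slots from each ring of $\Gamma$. Join each slot to $y=0$ if $c$ is odd, and to the $y\in\{0,1\}$ of opposite parity if $c$ is even. Since $g\le2$, we can choose $x$ within its slot to make $x-y$ any odd residue modulo $2e$. So condition 2 can be met. ∎

### 3.3 Construction for even $d$

We extend the antidiagonal pattern used for $r=1$ in [1, Theorem 4.8]. Choose permutations $\rho_0=\mathrm{id},\rho_1,\dots,\rho_{r-1}$ of $[r]$ forming the rows of a Latin square. For even $r$, let $\rho_1,\dots,\rho_{r-1}$ be the involutions of a 1-factorization of $K_r$. Define the *atoms*
$$A_i=\bigl\{\{(2i,a),\,(-1-2i,\rho_j(a))\}:a\in[r]\bigr\},\qquad j=\lfloor 2i/d\rfloor,\quad 0\le i<m/2.$$
Every edge can be written uniquely as $(x,a)(y,b)$ with $x-y\equiv1\pmod4$, and its orbit is specified by $(a,b,x-y)$. So the atoms represent every orbit once. The first $d/2$ atoms consist of loops, and the rest consist of links. We use three facts.

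- **(a)** For even $c\mid2d$, any $c/2$ consecutive atoms form a full $c$-starter.
- **(b)** Any two atoms form a full 4-starter, after shifting one by 2 if necessary.
- **(c)** For even $r$, each link atom splits into two *halves*, which are full 1-starters. For $r=2$, any two links, suitably shifted, form a full 2-starter.

When $(d,r)=(6,2)$ we also use the full 3-starter
$$T=\bigl\{\{(2i,1),(-1-2i,2)\}:i=3,4,5\bigr\}.$$

**No hole.** Suppose first that no odd part exceeds 1. Give the even parts consecutive atoms, starting with $A_0$. If $f>0$, then $r$ is even by (A3), and all loop atoms have been used by (A2). The halves of the remaining atoms serve the parts 1.

An odd part $c>1$ forces $r$ to be even, so $\beta=6^2$ and $c=3$. Let there be $t$ parts 3, let the even parts sum to $2u$, and put $t'=\min(t,2)$. By (A1) and (A2), $u\ge1$ and $3t+2u\ge6$. Hence $t\le3$ and $t'+u\ge3$.

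The two loops of $A_0$, or those of $A_1$, can be shifted separately to complete any link to a full 3-starter. Use the first $t'$ atoms in this way, and give the next $u$ atoms to the even parts. If $t=3$, then $u=1$, and we give $T$ to the third part 3. Exactly $t'+f$ links remain, as required.

**A hole.** If some $d/e$ is even, every outer part is divisible by the largest power of 2 dividing $2d$. The outer parts sum to $m$, so $r$ is even. Then either $\beta'=1^h$, or $r=2$ and $d\in\{4,6\}$. All outer parts equal $2d$, except that $6^2\cdot3$ also allows $4^3$. Cases 1–3 cover these possibilities, and Case 4 covers the rest.

*Case 1: $\beta'=1^h$.* Give the even inner parts consecutive atoms from the start, and give the parts 1 halves of atoms from the end. This is possible by (A2) and $h\le m$. By (a), the union of all atoms splits into $r/2$ matchings. By (E), the unused edges split into $r/2$ matchings of size $m-h$. These are the outer starters. Apply Lemma 1.

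*Case 2: $r=2$, the largest part of $\beta'$ is 2, and the only outer part is $2d$.* Choose the inner starters as in Case 1. The unused edges form the outer starter. Its free slots are the ends of $\lfloor h/2\rfloor$ atoms and possibly one further link.

Assign one of these atoms $A_i$ to each hole ring $\mathbb Z_4$. For $x\in\{2i,-1-2i\}$, join $(x,1)$ to $-1-x$ and $(x,2)$ to $1-x$. The other free slots fall into pairs consisting of a row and a column in different rings. Join each pair to a hole ring $\mathbb Z_2$.

*Case 3: $(d,r)=(6,2)$ and $\beta'$ has a part 3.* By the necessary conditions, $(\beta',\gamma')$ is $(3,3)$, $(3,2\cdot1)$ or $(3\cdot1,3\cdot1)$. Give the inner parts the links of $T$, and one more link if $h=4$.

If the outer part is 12, it takes the unused edges. Join each end $(x,a)$ of $T$ to $-1-x\in\mathbb Z_6$, and join the ends of the extra link to $\mathbb Z_2$.

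If the outer parts are $4^3$, give each of them one unused link and one loop from each ring, shifted to avoid the slots of that link. Apply Lemma 1.

*Case 4: every $d/e$ is odd.* Then $\beta$ is one of
$$6\cdot2^k,\quad 10\cdot2^k\ \ (k\le3),\quad 14\cdot2,\quad 12\cdot4,\quad 6^2\cdot2,\quad 6^2\cdot2^2.$$
Write $\beta'=e^k$ and $d=qe$. The inner parts divide 4, and they are even if $r=1$.

Suppose first that every outer part is $q$ or $2q$. Their weights are $qr-k$ and $2(qr-k)$ respectively, and Lemma 1 supplies the border. Cut the atoms into runs of $q$ consecutive atoms, and assign each run to a part $2q$ or to two parts $q$.

If $r\mid k$, remove $k/r$ atoms from each run and give them to the inner parts, using (a)–(c). For a part $2q$, any choice works. For two parts $q$, note that modulo $q$ each atom occupies a set $\{x,-1-x\}$ in every ring. Each of the $(q-1)/2$ two-element sets of this form occurs twice in a run. Keep both atoms for $(q-k/r)/2$ of these sets, and give one of the two to each part. This number is an integer, by (A3) when $r=1$.

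If $r\nmid k$, then $\beta=\gamma=6^2\cdot2$ by (A3). Remove one link from each of the full 6-starters $A_5\cup A_0\cup A_1$ and $A_2\cup A_3\cup A_4$, and give these links to the inner part.

The remaining possibility is a single outer part 12. For $r=2$ this is Case 2. For $\beta=12\cdot4$, give $A_0,A_1$ to the inner parts and the other atoms to the outer part. Join each $x\in\{0,-1,2,-3\}$ to $-1-x\in\mathbb Z_8$.

### 3.4 Construction for odd $d$

Reduce the ring coordinates modulo $d$. The orbits of $\Gamma$ are then represented once each by the edges $\{(i,a),(-i,b)\}$ of a graph $G$ on $\mathbb Z_d\times[r]$. A diameter becomes a *half-edge* at $(0,a)$, contributing 1 to its degree.

The components of $G$ are $G_0$, which is $K_r$ with a half-edge at each vertex, and $G_i\cong K_{r,r}$ on $\{\pm i\}\times[r]$ for $1\le i\le(d-1)/2$. The *shadow* of an edge set is its projection to a multigraph on $[r]$.

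Either end of an edge can be lifted as the row. Orienting paths and cycles therefore gives the following starters, whose weights are their degree sums:

- a matching is a $d$-starter;
- a subgraph of maximum degree at most 2 without half-edges is a $2d$-starter;
- a set with 1-regular shadow is a full 1-starter;
- a set with 2-regular shadow and no half-edges is a full 2-starter.

Suppose two edge-disjoint matchings have one half-edge each, at $a$ and $b$. To *merge* them, take their union and exchange these two half-edges for the edge $ab$ of $G_0$. The previous owner of $ab$ receives the half-edges, so its degrees do not change. The union becomes a $2d$-starter. This is a version of the surgery in [1, Theorem 4.7].

**Lemma 2.** *For $0\le s<r/2$, the graph $G_0$ splits into $s$ 2-factors without half-edges and $r-2s$ 1-factors. One of these 1-factors has $r$ half-edges if $r$ is even, and $2s+1$ half-edges if $r$ is odd.*

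*Proof.* For even $r$, take the set of half-edges and a 1-factorization of $K_r$, and unite $s$ pairs of factors of $K_r$. For odd $r$, take the 1-factors $M_j=\{ab:a+b=j\}$ on $\mathbb Z_r$, where $aa$ denotes a half-edge. For $a=1,\dots,s$, merge $M_{2a}$ and $M_{-2a}$ using the edge $\{a,-a\}$ of $M_0$. ∎

Lemma 2 settles $d=1$.

**One ring.** Let $r=1$. There is an odd inner part, by (A1) if $h=0$ and by considering a diameter in the hole otherwise. By (A3) it is unique. Call it $c$, and give it the edges $\{i,-i\}$ with $0\le i\le(c-1)/2$. Give each even inner part $c'$ the next $c'/2$ edges, with $i$ as the row.

If $h>0$, then $\beta'=1^h$ or $d=9$, so by (A1) the only outer part is $d$. It takes the remaining edges, and its free slots are $h$ consecutive residues. Give each hole ring $\mathbb Z_{2e}$ a block of $e$ consecutive slots, and join $x$ to the vertex $y\equiv-x\pmod e$ of opposite parity.

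From now on $d\in\{3,5,7\}$, $2\le r\le5$ and $\beta'=1^h$. Let $\gamma$ have $s$ parts $2d$ and $t$ parts $d$, and call these parts *long*. All other parts are 1 or 2.

**No hole.** Put $k=r-2s-t$, so that $f\le dk$ and $f\equiv k\pmod2$. Split $G_0$ by Lemma 2, and split each other $G_i$ into perfect matchings. A part $d$ takes one 1-factor from every component. A part $2d$ takes a 2-factor of $G_0$ and two perfect matchings from every other component.

If $f\le k$, use Lemma 2 with $t+f\ge1$ one-factors. After the long parts are served, $f$ one-factors of $G_0$ remain, and every other remaining piece is a full 2-starter.

If $f>k$, use Lemma 2 with $t+k$ one-factors. After the long parts are served, $k$ one-factors remain in every component. We must turn $(f-k)/2$ of those outside $G_0$ into pairs of 1-starters.

- *Even $r$.* Split each $G_i$, $i>0$, using the permutations $\rho_j$ of Section 3.3. Every matching except that of $\rho_0$ halves into two full 1-starters. If there is a long part, give it the $\rho_0$ matchings. Otherwise $k=r$, and $(r-1)(d-1)/2$ matchings can be halved, which suffices by (A2).
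- *Odd $r$.* By (A3), $f-k\le\min(2s,(d-1)k)$. Thus $s,k\ge1$. Also $f-k=2$, since $s\ge2$ forces $(d,r,k)=(3,5,1)$. Among the remaining 1-factors of $G_0$, keep one that has three half-edges, say at $a,b,c$. By (K), we may arrange that a remaining matching of $G_1$ has as its shadow the triangle $abc$ together with a doubled perfect matching of the other points. These two pieces together split into three full 1-starters, each containing one edge of the triangle and the opposite half-edge.

**A hole.** Now $2s+t=r$, $f\ge1$ and $f\equiv h\pmod2$. By Lemma 1 we need only a filling.

Suppose $h\equiv r\pmod2$. Take the filling just constructed for $(d^r,\,2^{(m-f)/2}\cdot1^f)$. Keep its 1-starters and $(h-f)/2$ of its 2-starters. These contain all the half-edges. Since $G$ splits into $r$ matchings, (E) splits the unused edges into $r$ matchings of weight $m-h$. Give one to each part $d$ and two to each part $2d$.

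Suppose $h\not\equiv r\pmod2$. If $r$ is odd, then $t$ is odd and $t+f\le r$ by (A3). As $h\le2$ when $r=5$, this gives $f=2$ and $s\ge1$. Put $f^*=1$ for odd $r$ and $f^*=f+1$ for even $r$. By parity, $f^*$ still satisfies (A2).

Take the filling constructed for $(d^r,\,2^{(m-f^*)/2}\cdot1^{f^*})$. One of its 1-starters consists of all the half-edges; discard it. Another starter $F$ is a perfect matching of $K_r$ if $r$ is even, and a 2-factor of $K_r$, hence a Hamilton cycle, if $r\in\{3,5\}$. Keep $F$, all remaining 1-starters, and enough 2-starters that the corresponding parts sum to $h$.

Attach the half-edges to a new vertex $\infty$, so that $G_0$ becomes $K_{r+1}$. The graph $K_{r+1}-F$ splits into $r$ matchings. For odd $r$ this holds for $K_{r+1}$ itself. For even $r$, take a decomposition of $K_{r+1}$ into $r+1$ near-perfect matchings, labelled so that one of them is $F$.

By (E), the unused edges split into $r$ matchings of size $(m-h+1)/2$. Each has exactly one edge at $\infty$, so each has weight $m-h$. Merge $s$ pairs of these matchings along $s$ disjoint edges of $F$. This gives the outer starters. For even $r$, the set $F$ remains a full 1-starter. For odd $r$, it becomes a union of paths ending in half-edges, and taking alternate edges splits it into the two required 1-starters. ∎

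## 4. Theorem B for chains

### 4.1 Reduction and necessity

Label the points of the longest cycles by $\mathbb Z_m\times\{0,1,2\}$, with
$$\sigma:(x,0)\mapsto(x,1)\mapsto(x,2)\mapsto(x+r,0).$$
Represent the orbit of the edge $(x,0)(x+u,1)$ by an *arc* of $\mathbb Z_r$ from $x$ to $x+u$, with *label* $u\in\mathbb Z_m$. There are $rm$ arcs.

By (F), the other points form a subsquare, which gives (B1). Every triangle outside this hole has at most one point in it. If two edges of a triangle lie in one orbit, a power of $\sigma$ rotates the triangle, so all three do. The triangles outside the hole therefore correspond to pieces of three kinds.

- A *triple* consists of three distinct arcs forming a closed walk, with label sum $-r$.
- A *single* is a loop whose label satisfies $3u=-r$.
- An *$e$-string* is a sequence of labels $(u_0,\dots,u_{er-1})$ such that the numbers $x+u_x$ are distinct modulo $er$, and the arcs with tail $x\bmod r$ and label $u_x$ are distinct. It records the perfect matching between sides 0 and 1 formed by the triangles through a hole point in a $3e$-cycle.

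Conversely, each piece develops under $\sigma$ into such triangles. Given (B1), realizability is thus equivalent to partitioning the arcs into triples, singles, and one $e$-string for each part $e$ of $\gamma'$.

Triples and singles must cover $r(m-h)$ arcs. There are at most $r$ singles, and none if $3\mid d$. This gives (B2), apart from its last clause.

Next, add up $3u+r$ over all arcs, obtaining
$$W=rm(3m-3+2r)/2\pmod{3m}.$$
A triple contributes a multiple of $3m$, a single a multiple of $m$, and an $e$-string a multiple of $er$. If $h=0$ and $3\mid d$, then $3m\mid W$, so $3\mid r$. If $d$ is even and $r$ is odd, the largest power of 2 dividing $m$ does not divide $W$. This gives (B3).

When $3\nmid d$, adding a suitable multiple of $r$ to all labels changes the required sum from $-r$ to 0. We use this to exclude the three exceptions.

For $5\cdot1$ and $11\cdot1$, counting forces the single 0 to be used. The label of the 1-string then equals the sum of all labels, which is again 0, a contradiction.

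For $5^2$, the five arcs from 0 to 1 lie in five triples, each containing one loop. The other five loops must lie in singles and in triples of loops. Every zero-sum 3-subset of $\mathbb Z_5$ contains 0, so each vertex accounts for 0, 1 or 3 of these loops. Two such numbers cannot total 5.

### 4.2 The main construction

The square $x+y+z=0$ over $\mathbb Z_n$ realizes $1^n$, so let $d>1$. We use the classical method of difference triples. Call the $r$ arcs with a given label a *class*. Then:

- three classes with label sum $-r$ split into triples;
- a class with $3u=-r$ splits into triples or singles;
- any class is a 1-string;
- for even $d$, two classes $u,v$ form the 2-string $(u,v,\dots,u,v)$ if $r$ is odd and $u\equiv v\pmod2$, and the 2-string $(u,u,v,v)$ if $r=2$ and $u\equiv v\pmod4$.

If $3\nmid m$ or $3\mid r$, translate the labels to make the required sum 0, using a multiple of $r$ when $3\nmid d$. Translation preserves strings. Otherwise a substitution $u\mapsto\pm u+z$ makes the sum $-1$ and preserves the congruences above; none is needed if $r=1$. In this second case (B2) makes $h$ a positive multiple of 3.

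Each row below lists disjoint sets with the required sum. Here $\pm X$ means $X$ followed by $-X$.

| Sum | $m$ | Sets |
|---|---|---|
| 0 | 4, 5, 6 | {0,1,−1} |
| 0 | 7, 8 | ±{3,−1,−2} |
| 0 | 9, 10, 11 | ±{3,−1,−2}, {0,4,−4} |
| 0 | 12 | ±{3,−1,−2}, {0,5,−5} |
| 0 | 13 | ±{1,3,−4}, ±{2,5,6} |
| 0 | 14 | {2,4,8}, {1,3,10}, {6,9,13}, {5,11,12} |
| 0 | 15 | ±{1,3,−4}, ±{2,6,7}, {0,5,−5} |
| 0 | 16 | ±{1,3,−4}, ±{2,5,−7}, {0,6,−6} |
| −1 | 6 | {0,1,4} |
| −1 | 9 | {0,1,7}, {3,6,8} |
| −1 | 12 | {0,1,10}, {2,3,6}, {4,8,11} |

**Rule.** Write $m-h=3k+j$ with $0\le j\le2$. Use the first $k$ sets and $j$ further labels with $3u=0$. No sets are needed for $m\le3$.

For the types allowed by Theorem B, the rule can be carried out unless
$$h=0\text{ and }d\text{ is even},\qquad\text{or}\qquad j=2\text{ and }3\nmid m,\qquad\text{or}\qquad\gamma=3^3\cdot1.\tag{$*$}$$
It leaves $h$ classes, which must be grouped into strings. Parts 1 need no attention.

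*The largest part of $\gamma'$ is 2 and $r$ is odd.* Pair the unused labels by parity. If $\gamma'$ has a part 1, there are enough pairs. Otherwise $\gamma$ is $4\cdot2^2$, $8\cdot2^2$, $8\cdot2^4$ or $4^3\cdot2^2$, and the number of unused odd labels is even.

*The largest part of $\gamma'$ is 2 and $r$ is even.* Then $r=2$ and $m\in\{8,12\}$. For $m=12$ we have $h=3$; pair 5 with 9. For $m=8$ and $h=4,5,7,8$, the unused labels contain respectively $1,2,3,4$ disjoint pairs congruent modulo 4. This suffices except for $4^2\cdot2^2$, where we use $(1,5,2,4)$ and $(5,2,4,1)$.

*Some part of $\gamma'$ exceeds 2.* Then $r=1$, and either $d=8$ or $\gamma$ is $6\cdot3\cdot1^3$, $9\cdot3\cdot1^3$ or $10\cdot5\cdot1^2$. Use $(2,3,4)$ for a part 3 and $(1,2,7,4,6)$ for a part 5. For $d=8$, use $(1,5,2,4)$ for a part 4. If needed, use $(0,6,3,7)$ for a second part 4, or $(3,7)$ and then $(0,6)$ for parts 2.

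### 4.3 The cases $(*)$

Taking a direct product with a square of type $1^k$ multiplies every multiplicity by $k$. Squaring a paratopism of type $4^2\cdot1^3$ gives type $2^4\cdot1^3$. These two operations reduce $(*)$ to types already constructed and the types below.

**$2^2$, $4^2$, $8^2$.** Each pair $(u,v)$ in the table denotes an arc $0\to1$ and an arc $1\to0$. Complete it to a triple with an unused loop labelled $-u-v$. The last two columns give the singles and the triples of loops.

| $m$ | Pairs | At vertex 0 | At vertex 1 |
|---|---|---|---|
| 4 | (1,1), (3,3) | {0} | {0} |
| 8 | (1,1), (3,3), (5,7), (7,5) | {0} | {0,2,6} |
| 16 | (1,1), (3,3), (5,5), (7,7), (9,15), (11,9), (13,11), (15,13) | {0}, {2,4,10} | {0}, {6,12,14} |

**$4^2\cdot1^3$, $4^2\cdot2\cdot1$.** From the solution for $4^2$, delete the triples of $(5,7)$ and $(7,5)$. This frees the classes 4, 5 and 7. They form three 1-strings, or the strings $(5,7,4,4)$ and $(7,5)$.

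**$5^2\cdot1^2$, $5^2\cdot1^5$, $7^2\cdot1^3$.** Apply the rule with $h+1$ in place of $h$. It uses class 0 as singles and leaves class $d$ unused. Replace one single by the triple with labels $0,d,d$.

**$2^5\cdot1^2$, $2^7\cdot1^3$.** Use the sets $\pm\{3,-1,-2\}$ for $m=10$, and $\pm\{1,3,-4\},\{2,5,7\}$ for $m=14$. This leaves the classes $0,\pm(r+1)$ and $h-1$ others, which serve as 1-strings.

The three named classes form an $r$-cycle with each edge in both directions and a loop at each vertex. The last 1-string consists of the loop at 0 and the edges $\{1,2\},\{3,4\},\dots,\{r-2,r-1\}$. Each other edge forms a triple with the loop at a nonzero end. The remaining loops are singles.

**$3^3\cdot1$.** Use the original labels, for which the required sum is $6\pmod9$. For $a=0,1,2$, consider the closed walk $a\to a\to a+1\to a$ with labels $(0,1,5)$, $(0,1,5)$, $(6,4,5)$ respectively. Adding 3 or 6 to all labels of a walk gives six triples in total. Among the nine unshifted arcs, those labelled $1,1,4$ form a triple, those labelled $5,5,5$ form a triple, and the loops form a 1-string. ∎

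## 5. Partitions that are not chains

Suppose that neither of two parts $a,b$ divides the other. Consider a triangle through a row and a column in the corresponding cycles, and let $c$ be the part corresponding to its symbol. By (F), if a prime has different exponents in two of the three cycle lengths, it has the larger exponent in the third. At least two primes have different exponents in $a$ and $b$.

**Theorem A.** The cycle lengths are $2a,2b,c$. So $c$ is divisible by two such primes, and by 4 if one of them is 2. Hence $c\in\{12,15\}$.

If $c=15$, take $a\ge3$. The subsquare fixed by $\sigma^{2a}$ has at least three symbols, all outside the 15-cycle. This contradicts $n\le17$.

If $c=12$, then $\{a,b\}=\{2,3\}$. The subsquares fixed by $\sigma^4$ and $\sigma^6$ have orders $p+2k$ and $p+3j$, where $p,k,j$ count the parts $1,2,3$ of $\beta$. Together they use at most five symbols. If $\sigma^2$ fixes $z$ symbols, then
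$$p+2k\equiv z\pmod4,\qquad p+3j\equiv z\pmod3.$$
Thus $p\equiv z\pmod6$, and so $p=z$. Since $k,j\ge1$, at least four symbols lie in 4-cycles and at least three lie in 3- or 6-cycles. This exceeds five, a contradiction.

**Theorem B.** Here $a,b,c$ are distinct parts, so $a+b+c\le17$. This leaves $\{2,5,10\}$ and $\{2,3,6\}$. In the first case $\gamma=10\cdot5\cdot2$, and (F) gives a subsquare of type 2, contrary to (B3).

So $\{2,3\}$ is the only incomparable pair, and $\gamma=6^i\cdot3^j\cdot2^k\cdot1^p$. There are subsquares of types $3^j\cdot1^p$ and $2^k\cdot1^p$. If $j\ge3$, the second again has type 2. Hence $j\le2$, and (B2) makes $p$ a positive multiple of 3. Then (B1) gives $k\ge2$, which forces $\gamma=6\cdot3\cdot2^2\cdot1^3$.

To realize this type, let $A,B,C_1,C_2$ be the cycles for the parts $6,3,2,2$. Take squares of types $3\cdot1^3$ and $2^2\cdot1^3$ on the points outside $A$, keeping only one of their two subsquares of type $1^3$. Direct every edge from one side to the next. The uncovered edge orbits all have length 18. They are:

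- six within $A$;
- $e$ in each direction between $A$ and the cycle of each other part $e$;
- one in each direction between $B$ and each $C_i$.

Complete one edge from each orbit within $A$ to a triangle, using a different one of the six other cycles each time. What remains, in each direction, is two orbits between $A$ and $B$, one between $A$ and each $C_i$, and one between $B$ and each $C_i$.

Fix $x\in A$. Each remaining orbit that meets $A$ has exactly one edge at $x$. Pair the two edges $x\to B$ with the edges $C_1\to x$ and $C_2\to x$. Pair the two edges $B\to x$ with the edges $x\to C_1$ and $x\to C_2$. The four resulting triangles use every remaining orbit once. Developing all ten triangles under $\sigma$ completes the square, and with it the proofs of Theorems A and B. ∎

## References

1. M. J. L. Mendis and I. M. Wanless, *Autoparatopisms of quasigroups and Latin squares*, J. Combin. Des. 25 (2017), 51–74. Numbering and tables refer to arXiv:2603.23866.
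2. D. S. Stones, P. Vojtěchovský and I. M. Wanless, *Cycle structure of autotopisms of quasigroups and Latin squares*, J. Combin. Des. 20 (2012), 227–263; arXiv:1509.05655.
3. R. M. Falcón, *Cycle structures of autotopisms of the Latin squares of order up to 11*, arXiv:0709.2973.
4. D. Bryant, M. Buchanan and I. M. Wanless, *The spectrum for quasigroups with cyclic automorphisms and additional symmetries*, Discrete Math. 309 (2009), 821–833.
5. D. de Werra, *Equitable colorations of graphs*, Rev. Française Informat. Recherche Opérationnelle 5 (1971), R-3, 3–8.
6. H. J. Ryser, *A combinatorial theorem with an application to Latin rectangles*, Proc. Amer. Math. Soc. 2 (1951), 550–552.
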